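# Dust collapse in $f(R)$ gravity with an exact Schwarzschild exterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** In metric $f(R)$ gravity, the Ricci scalar and its normal derivative must vanish on the surface of a body whose exterior is Schwarzschild. Collapsing solutions with this property have so far been found by choosing a metric and reading off the matter. In this paper, we solve the matching problem for a prescribed equation of state, that of dust. For every smooth $f$ with $f(0)=0$, $f'(0)=1$ and $f''(0)\neq0$, every mass, and arbitrarily large initial radius, we prove the existence of collapsing dust clouds with regular initial data and non-constant $R$ that obey all the junction and energy conditions. The clouds are thick shells in fast infall. Depending on a freely chosen mass profile, they form a black hole or a globally naked curvature singularity. We also prove an obstruction that assumes neither homogeneity nor staticity. In $R+\alpha R^2$ gravity with $\alpha>0$, matter that obeys the null energy condition and has a non-zero trace of one sign cannot stay matched to Schwarzschild, outside the horizon, for as long as light needs to travel from the surface to a regular centre and back.

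## I. Introduction

Among the modifications of general relativity (GR), metric $f(R)$ gravity is one of the simplest [1]. It contains the Starobinsky model $f=R+\alpha R^2$ [2], and it keeps the Schwarzschild metric as a vacuum solution. It is therefore natural to ask whether this metric can still be the exterior of a collapsing body.

The difficulty lies in the junction conditions. Besides the two fundamental forms, the Ricci scalar and its normal derivative have to be continuous at the surface [3,4]. This excludes the Oppenheimer–Snyder model [4] and all homogeneous interiors with non-constant $R$ [5]. Further exteriors for homogeneous dust were ruled out in [6], and recently in [7]. For static stars the same conditions lead to severe fine tuning [8].

Positive results have come from $R$-matching, in which the free functions of a metric ansatz are adjusted to these conditions and the field equations then define the matter. Goswami, Nzioki, Maharaj and Ghosh [5] treated the Lemaître–Tolman–Bondi metric in this way, and conformally flat interiors were studied in [9]. Chowdhury, Pal, Pal and Sarkar [10], whose work is our starting point, gave two interiors for $R+\alpha R^2$ gravity, ending in a black hole and in a locally naked singularity. Radiating models appear in [11]. A globally visible singularity was exhibited numerically in [12], but without imposing the two conditions on $R$. The fluids in these ansatz models have anisotropic stress and heat flux, and no equation of state is imposed. Null dust has also been studied [13], but it is traceless and has no time-like surface.

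The examples of [10] have two further limitations. Their energy conditions are checked graphically at $\alpha=10^{-3}$. Also, their areal radii, $\sqrt{1-t}\,(1-r)^{-2}$ and $r[(1-r)^{-4}-t(1-r)^{-2}]^{1/2}$, diverge at the matching surface $r=1$, so that they do not describe finite bodies.

Here we construct finite bodies of ordinary time-like dust that are matched exactly to Schwarzschild. The construction works for every $\alpha\ne0$, and for general $f$. It yields both black holes and globally naked singularities. To our knowledge, these are the first collapsing solutions with a Schwarzschild exterior, non-constant $R$ and a prescribed equation of state.

The idea is that fast dust is a weak source for the scalar mode of the theory, even when its gravitational field is strong. We integrate the scalar equation backwards from the exterior, and so find initial data that cancel the scalar field of the dust outside the cloud. Several ingredients are borrowed. In GR, the Vaidya metric was identified as a limit of hollow dust clouds by Lemos and Hellaby [14]. Our scalar variable and radial averages follow Christodoulou [15], and our use of the Bianchi identity follows Bondi, van der Burg and Metzner [16].

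Section II sets up the equations. Section III proves the obstruction, which indicates where solutions should be sought. Section IV constructs the dust solutions, and section V determines their end states. Section VI discusses the scope of the results.

## II. Preliminaries and set up

We set $8\pi G=1$, and $f$ denotes the full gravitational Lagrangian. We assume that it is smooth near $R=0$, with

$$f(0)=0,\qquad f'(0)=1,\qquad f''(0)\neq0. \tag{1}$$

With $F=f'(R)$ and $T=g^{\mu\nu}T_{\mu\nu}$, the field equations and their trace are

$$FR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu},\qquad 3\Box F=2f-RF+T. \tag{2}$$

On a time-like surface $\Sigma$ with normal $n^\mu$, matching without surface layers requires [3,4]

$$[g_{ab}]=0,\qquad[K_{ab}]=0,\qquad[R]=0,\qquad[n^\mu\partial_\mu R]=0. \tag{3}$$

The physical metric is always $g$, but it is convenient to calculate with $\phi=\ln F$ and $\tilde g=e^\phi g$. Where $F$ is positive and invertible, eq. (2) is equivalent to [1]

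$$\tilde G_{\mu\nu}=\mathcal T_{\mu\nu}\equiv e^{-\phi}T_{\mu\nu}+\tfrac32\Big(\phi_{,\mu}\phi_{,\nu}-\tfrac12\tilde g_{\mu\nu}|d\phi|^2_{\tilde g}\Big)-V\tilde g_{\mu\nu},\qquad 3\tilde\Box\phi=2V'+e^{-2\phi}T. \tag{4}$$

Here $V(\phi)=(RF-f)/2F^2$ and $V'=(2f-RF)/2F^2$, so that $V(0)=V'(0)=0$. The scalar equation and $\nabla^\mu T_{\mu\nu}=0$ together imply $\tilde\nabla^\mu\mathcal T_{\mu\nu}=0$.

For the construction we use ingoing Bondi coordinates,

$$\tilde g=-e^\beta B\,dv^2+2e^\beta dv\,dr+r^2d\Omega^2,\qquad B=e^\beta(1-z),\qquad z=\frac{2m}{r}. \tag{5}$$

The physical areal radius is $Q=re^{-\phi/2}$. The future radial null directions are $-\partial_r$ and $L=\partial_v+\frac12B\partial_r$. Subscripts on scalars denote derivatives. The radial components of the Einstein tensor are given by

$$\tilde G_{rr}=\frac{2\beta_r}{r},\qquad m_r=\frac{r^2}{2e^{\beta}}\Big(\frac B2\tilde G_{rr}-\tilde G_{Lr}\Big),\qquad m_v=\frac{r^2}{2e^{\beta}}\Big(\tilde G_{LL}-\frac{B^2}4\tilde G_{rr}\Big). \tag{6}$$

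With $h=(r\phi)_r$ and $\xi=r\phi_r$, we also have $r\tilde\Box\phi=e^{-\beta}(2Lh+B_r\xi)$.

Dust has $T_{\mu\nu}=\rho U_\mu U_\nu$. If $\rho\geq0$, it obeys the null, weak, dominant and strong energy conditions. We introduce a constant $\epsilon>0$ and functions $y>0$ and $\mu$, and write

$$U=\frac{D}{\epsilon y},\quad D=-\partial_r+wL,\quad w=\tfrac12\epsilon^2y^2e^{\phi-\beta},\quad \rho=\frac{2\epsilon^2ye^{2\phi-\beta}L\mu}{r^2},\quad D\mu=0. \tag{7}$$

Then $g(U,U)=-1$. Rest mass is conserved, because $\sqrt{-g}\,\rho U=2\epsilon\sin\theta\,(\mu_r\partial_v-\mu_v\partial_r)$ has zero divergence. Using $\mu_r=wL\mu$, we find

$$r^2\mathcal T_{rr}=\tfrac32\xi^2+\epsilon^2y\mu_r,\quad r^2\mathcal T_{Lr}=-e^\beta r^2V-\epsilon^2yL\mu,\quad r^2\mathcal T_{LL}=\tfrac32r^2(L\phi)^2+\frac{2e^{\beta-\phi}}{y}L\mu. \tag{8}$$

The radial Einstein equations therefore read

$$\beta_r=\frac{3\xi^2}{4r}+\frac{\epsilon^2y}{2r}\mu_r, \tag{9}$$

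$$dm=\Theta\equiv E\,d\mu+A_1dr+A_2dv, \tag{10}$$

where

$$E=\frac{e^{-\phi}}y+\frac{\epsilon^2}4(1-z)y,\qquad A_1=\tfrac38(1-z)\xi^2+\tfrac12r^2V,\qquad A_2=\tfrac34e^{-\beta}r\phi_v(r\phi_v+B\xi).$$

Eq. (9) and the $r$ component of eq. (10) give

$$rB_r=e^\beta(z-r^2V)-\epsilon^2yL\mu, \tag{11}$$

and with this the scalar equation becomes

$$Lh=-\frac{e^\beta(z-r^2V)}{2r}\,\xi+\frac{re^\beta}3V'(\phi)+\frac{\epsilon^2y}{r}\Big(\frac\xi2-\frac13\Big)L\mu. \tag{12}$$

Finally, the dust must follow geodesics of $g$. Its acceleration is orthogonal to $U$, so it is enough to impose $g(\nabla_DU,\partial_r)=0$. We have $g(U,\partial_r)=\epsilon y/2$, $\nabla_r\partial_r=(\beta-\phi)_r\partial_r$ and $\nabla_L\partial_r=-\frac12B_r\partial_r$. The condition is thus $D\ln y=\phi_r-\beta_r-\frac12wB_r$. By eqs. (9) and (11), this is

$$D\ln y=\frac1r\Big[\xi-\tfrac34\xi^2-\tfrac12we^\beta(z-r^2V)\Big]. \tag{13}$$

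The density has cancelled from this equation, which will prevent a loss of derivatives. At $\epsilon=0$, the system is solved by the Vaidya metric, with $\phi=\beta=0$, $y=1$ and $m=\mu=m_0(v)$.

## III. An obstruction to long-lived matching

In this section the matter is arbitrary. We assume that, on an interval containing $0$ and the values of $R$ that occur,

$$F>0,\qquad f''\neq0,\qquad \phi\,V'(\phi)\geq0. \tag{14}$$

For $f=R+\alpha R^2$ with $\alpha>0$ we have $V'=R/2F^2$, so only $F>0$ is needed.

**Result 1.** *Let a spherical body be matched by eq. (3) to a Schwarzschild exterior of mass $M$. Suppose that a radial light ray leaves $\Sigma$, passes through a regular centre and returns to $\Sigma$, while $\Sigma$ stays in the outer static region $Q>2M$. Let $\Delta$ be the region enclosed by the ray and $\Sigma$, and let $g$ and $R$ be $C^2$ there. If eq. (14) and the null energy condition hold, and $T$ does not change sign in $\Delta$, then $T=0$ and $R=0$ throughout $\Delta$.*

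The proof is a sign-preservation argument, of a kind used for scalar fields inside black holes in [17], but run inwards from $\Sigma$. For this section only, write $\tilde g=-e^\omega du\,dv+r^2d\Omega^2$. The ray runs in along $v=v_1$ and out along $u=u_2$. Each point of $\Delta$ is reached from $\Sigma$ by increasing $u$, and also by decreasing $v$.

On $\Sigma$, eq. (3) gives $\phi=0$, $d\phi=0$ and $r_u<0<r_v$. The Raychaudhuri equations are

$$(e^{-\omega}r_u)_u=-\tfrac12re^{-\omega}\mathcal T_{uu}\le0,\qquad(e^{-\omega}r_v)_v=-\tfrac12re^{-\omega}\mathcal T_{vv}\le0.$$

Hence $r_u<0<r_v$ in all of $\Delta$.

Put $X=-r\phi_u$ and $Y=r\phi_v$. The scalar equation in (4) gives

$$Y_u=\frac{r_v}rX+N,\qquad -X_v=\frac{|r_u|}rY+N,\qquad(-\phi)_u=\frac Xr, \tag{15}$$

where

$$N=\frac{re^\omega}{12}\Big[\frac{2V'}{\phi}\,(-\phi)-e^{-2\phi}T\Big].$$

Suppose that $T\le0$, and regard the bounded function $V'/\phi\geq0$ as a coefficient. Integrated from $\Sigma$, eq. (15) is a linear integral system for $(X,Y,-\phi)$ with non-negative kernels and sources. It is of Volterra type, since each integral involves only larger values of $v-u$. Away from the centre the kernels are bounded, so the Picard series converges to the unique solution. It follows that $X$, $Y$, $-\phi$ and $N$ are non-negative.

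Along $v=v_1$, the function $Y$ starts from zero and is non-decreasing. It also tends to zero at the centre, where $r=0$ and $\phi_v$ is finite. Hence $Y=0$ on this ray, and the first of eqs. (15) gives $X=0$ on it. The second says that $X\geq0$ is non-increasing in $v$, so $X=0$ in $\Delta$. Then $\phi=0$ and $N=0$, that is, $R=0$ and $T=0$. For $T\geq0$ the same argument applies to $(-X,-Y,\phi)$. This proves Result 1.

The result covers dust with any density profile, any gas of massive particles, and any perfect fluid with $0\le p<\rho/3$. Such a body can keep a Schwarzschild exterior only if it collapses before the ray returns. We therefore look for solutions in fast infall.

## IV. Dust interior solutions

Choose $M>0$, $b>0$, $\ell>2M$ and $0<c<\frac14$. Choose a profile $m_0\in C^2(\mathbb R)$, with $m_0''$ Hölder continuous of exponent $\frac12$, such that

$$m_0=0\ \ (v\le0),\qquad m_0'>0\ \ (0<v<b),\qquad m_0=M\ \ (v\geq b). \tag{16}$$

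The initial slice is $\mathcal S=\{r=v+\ell\}$. The cloud will start with inner radius close to $\ell$ and thickness close to $b$, and its inner edge will reach the centre at $O=(0,0)$. The space-time $\mathcal M$ is the region $0\le r\le v+\ell$, without the half-line $\{r=0,\ v\geq0\}$ and without the arbitrarily thin wedge

$$\mathcal W=\{0\le v\le2b,\ r\le cv\}.$$

**Result 2.** *Let $f$ satisfy eq. (1). For all sufficiently small $\epsilon>0$, eq. (2) has a dust solution on $\mathcal M$ with the following properties.*

1. *The density is positive between an inner time-like surface ending at $O$ and an outer time-like surface $\Sigma$, on which $v=b+O(\epsilon^2)$. It vanishes elsewhere, and there are no shell crossings.*
2. *Outside $\Sigma$ the metric is exactly Schwarzschild with mass $M$, and all the conditions (3) hold.*
3. *$F>0$ everywhere, and $R$ does not vanish on any open subset of the dust.*
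4. *The centre is regular for $v<0$. The slice $\mathcal S$ is space-like and asymptotically flat, with bounded curvature and no trapped spheres.*

For $r>0$, the metric and $R$ will have locally Lipschitz first derivatives, and $\rho$ will be locally Lipschitz. Eq. (2) holds almost everywhere and as an equation of distributions, with no surface terms. A regular centre means that the Misner–Sharp mass is $O(Q^3)$ and that the frame components of the Riemann tensor are locally bounded.

### A. Basic estimates

We work on the triangle $\mathcal D=\{v\le2b,\ 0\le r\le v+\ell\}$ and put $d=|v|+r$. Constants implied by $\lesssim$ may depend on $f,m_0,\ell,c$, but not on $\epsilon$. We write $\psi=O_2(d^p)$ if $|\partial^j\psi|\lesssim d^{p-j}$ for $j=0,1,2$. For example, $m_0(v)=O_2(d^{5/2})$.

Let $\mathcal X$ be the space of $C^1$ functions on $\mathcal D$ whose first derivatives are locally Lipschitz away from $O$, and for which

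$$\|\psi\|=\sup\big(|\psi|+|\partial\psi|+d^{1/2}|\partial^2\psi|\big)<\infty.$$

Bounds on second derivatives are to be read as bounds on difference quotients of first derivatives. We denote by $\|\psi\|_v$ the same norm at fixed $v$, with $r$ derivatives only.

The space $\mathcal X$ is closed under products and smooth functions. Its bounded sets have uniformly Hölder-$\frac12$ first derivatives, so its closed balls are compact in $C^1(\mathcal D)$.

Two estimates handle the centre. With $\bar\psi(v,r)=\int_0^1\psi(v,sr)\,ds$,

$$\|\bar\psi\|\lesssim\|\psi\|,\qquad\text{and}\qquad\|\psi_1\psi_2/r\|\lesssim\|\psi_1\|\,\|\psi_2\|\quad\text{if }\psi_1=\psi_2=0\text{ at }r=0. \tag{17}$$

The first follows from $d(v,sr)\geq s\,d(v,r)$. For the second, take unit norms and put $p=\psi_2/r=\overline{\partial_r\psi_2}$. Then $|p|\lesssim1$ and $|\partial p|\lesssim d^{-1/2}$. Differentiating $rp=\psi_2$ twice gives $r|\partial^2p|\lesssim d^{-1/2}$. Since $|\psi_1|\lesssim r$, the product rule for $\psi_1p$ gives the claim. Both estimates also hold for $\|\cdot\|_v$.

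We next need a transport estimate. Let $(s,x)$ be $(v,r)$ or $(r,v)$, and let $Z=\partial_s+\nu\partial_x$ with $\|\nu\|\lesssim1$. Suppose that the forward curves of $Z$ stay in $\mathcal D$ until they cross, transversally, a fixed side that does not contain $O$. Suppose also that along them

$$d(s')\gtrsim d(s)+(s'-s)\qquad\text{for }s'\geq s. \tag{18}$$

This implies $\int_sd^{-1/2}ds'\lesssim1$ and $\int_sd^{-3/2}ds'\lesssim d(s)^{-1/2}$. We claim that, with zero data on the final side,

$$Z\psi=H+\Gamma Z\mu,\quad \|H\|\lesssim1,\quad\Gamma=O_2(d^{-1}),\quad\mu=O_2(d^{5/2})\quad\Longrightarrow\quad\|\psi\|\lesssim1. \tag{19}$$

The right side of the equation is bounded, and hence so is $\psi$. The combination $q=\psi_x-\Gamma\mu_x$ obeys

$$(Z+\nu_x)q=J\equiv H_x+\Gamma_x\mu_s-\Gamma_s\mu_x,\qquad(Z+2\nu_x)q_x=J_x-\nu_{xx}q.$$

No third derivative of $\mu$ occurs. We have $|J|\lesssim d^{-1/2}$ and $|J_x|\lesssim d^{-3/2}$, and $q,q_x$ are bounded on the final side. Integration gives $|q|\lesssim1$ and $|q_x|\lesssim d^{-1/2}$. These bound $\psi_x$ and $\psi_{xx}$, and the equation for $\psi$ supplies the other derivatives. This proves eq. (19).

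When $s=v$, the final side is $v=2b$ and $\Gamma=0$, the same equations and $d(v')\gtrsim d(v)$ give

$$\|\psi\|_v\lesssim\int_v^{2b}\|H\|_{v'}\,dv'. \tag{20}$$

### B. Solving the reduced equations

We solve a modified system on all of $\mathcal D$, which agrees with the true one in $\mathcal M$. Let $0\le\chi\le1$ be a smooth function of $r/|v|$, equal to $0$ for $r\le c|v|/2$ and to $1$ for $r\geq c|v|$. Then $\chi/r=O_2(d^{-1})$. Let $\eta(v)$ be smooth, equal to $0$ for $v\le b/4$ and to $1$ for $v\geq b/2$.

We recover the scalar field from $h$ by

$$\phi[h]=(1-\eta)\bar h-\frac{\eta\chi}r\int_r^{v+\ell}h\,dr',\qquad\xi[h]=r\,\partial_r\phi[h]. \tag{21}$$

The first term makes $\phi$ regular at the centre, and the second will make it vanish outside the cloud. Since $r\partial_r\bar h=h-\bar h$, both operators are bounded in $\|\cdot\|$ and in $\|\cdot\|_v$, and $\xi[h]=0$ at $r=0$.

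Put $z_0=2\chi m_0(v)/r$. Let $\mathcal K$ be the set of $(h,\beta,z)\in\mathcal X^3$ with

$$\|h\|\le\epsilon,\qquad\|\beta\|\le\epsilon,\qquad\|z-z_0\|\le\epsilon^{1/2},\qquad z|_{r=0}=0,\qquad\partial z(O)=0.$$

This set is non-empty, convex and compact in $C^1$. For a point of $\mathcal K$, we define $\phi$ and $\xi$ by eq. (21), and $B$ by eq. (5). With $\kappa=\phi_r(O)=O(\epsilon)$, integration from $O$ gives

$$\xi-\kappa r=\epsilon\,O_2(d^{3/2}),\qquad \xi^2=\epsilon^2O_2(d^2),\qquad z=O_2(d^{3/2}). \tag{22}$$

The transport estimate applies to $Z=\partial_r$, with final side $\mathcal S$. It also applies to $Z=L$, with final side $v=2b$. Indeed, for small $\epsilon$ we have $B<2$ everywhere and $B>0$ at $r=0$, so outgoing rays cannot leave by the other sides. Moreover $B\geq\frac12$ for $v\le v_*$, with a fixed $v_*>0$. There $r+|v|/8$ grows at a rate of at least $\frac18$, which gives eq. (18). For $v'\geq v_*$, eq. (18) holds because $\mathcal D$ is bounded.

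We now define a map $(h,\beta,z)\mapsto(\hat h,\hat\beta,\hat z)$ in three steps.

*The dust.* We solve

$$D\ln y=\kappa+\frac\chi r\Big[\xi-\kappa r-\tfrac34\xi^2-\tfrac12we^\beta(z-r^2V)\Big],\qquad y|_{\mathcal S}=1, \tag{23}$$

which is eq. (13) where $\chi=1$. Since $Dr=-(1-wB/2)$, the characteristics obey ordinary differential equations

$$\frac{dv}{dr}=\Phi_1=-\frac{w}{1-wB/2},\qquad \frac{d\ln y}{dr}=\Phi_2,$$

where $\Phi_2$ is the right side of eq. (23) divided by $Dr$. For $|\ln y|\le1$, eq. (22) bounds the derivatives in $(v,r,\ln y)$ by

$$|\Phi_1|+|\partial\Phi_1|+d^{1/2}|\partial^2\Phi_1|\lesssim\epsilon^2,\qquad|\Phi_2|+d^{1/2}|\partial\Phi_2|+d^{3/2}|\partial^2\Phi_2|\lesssim\epsilon.$$

Integrating inwards from $\mathcal S$ gives $|\ln y|\lesssim\epsilon$ and $|dv/dr|\lesssim\epsilon^2$. The curves therefore continue to the boundary of $\mathcal D$ and satisfy eq. (18) with $s=r$.

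Label each curve by its value $x$ of $v$ on $\mathcal S$. The coefficients of the variational equations are integrable along the curves. Gronwall's inequality, followed by substitution into the equations for $v_x$ and $v_{xx}$, gives

$$|v_x-1|+|v_{xx}|\lesssim\epsilon^2,\qquad|y_x|+d^{1/2}|y_{xx}|\lesssim\epsilon.$$

The $r$ derivatives follow from the differential equations. Thus the curves foliate $\mathcal D$, and the label $a=x-x(O)$ satisfies

$$\|y-1\|\lesssim\epsilon,\qquad|a-v|\lesssim\epsilon^2d,\qquad|\partial(a-v)|+|\partial^2a|\lesssim\epsilon^2. \tag{24}$$

We set $\mu=\lambda m_0(a)$, with a constant $\lambda$, and form $\Theta$ as in eq. (10). Its coefficients obey

$$\|E-1\|\lesssim\epsilon,\qquad A_1=\epsilon^2O_2(d^2),\qquad|A_2|+d|\partial A_2|\lesssim\epsilon^2d^2.$$

Let $\gamma_v$ be the straight segment from $O$ to $(v,v)$. We fix $\lambda$ by $\int_{\gamma_{2b}}\Theta=M$. This is a linear equation of the form $\lambda(M+O(\epsilon))+O(\epsilon^2)=M$, so $\lambda=1+O(\epsilon)$. Eq. (24) and the Hölder continuity of $m_0''$ now give

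$$\mu=m_0(v)+\epsilon\,O_2(d^{5/2}),\qquad\mu=0\ \text{ for }r\le-v. \tag{25}$$

*The metric.* We define $\hat z=2\hat m/r$ by

$$\hat m=r\bar A_1+\chi\,\big(\mu+I+C(v)\big),\qquad I=\int_0^r(E-1)\mu_r\,dr'. \tag{26}$$

Here $C=0$ for $v\le0$, while for $v>0$

$$C(v)=\int_{\gamma_v}(\Theta-d\mu)-I(v,v)-v\bar A_1(v,v).$$

This choice ensures that $\hat m(v,v)=\int_{\gamma_v}\Theta$. An integration by parts gives

$$I_v=\big[(E-1)\mu_v\big]_0^r+\int_0^r(E_v\mu_r-E_r\mu_v)\,dr',$$

and therefore $I=\epsilon\,O_2(d^{5/2})$. The coefficients of $\Theta-d\mu$ are $O(\epsilon d^{3/2})$, with first derivatives $O(\epsilon d^{1/2})$, so $C$ obeys the same bound as $I$. Hence

$$\hat z-z_0=\epsilon\,O_2(d^{3/2}),\qquad\hat z|_{r=0}=0. \tag{27}$$

We define $\hat\beta$ by eq. (9), with its last term multiplied by $\chi$ and with $\hat\beta=0$ on $\mathcal S$. Eqs. (17) and (19) give $\|\hat\beta\|\lesssim\epsilon^2$.

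*The scalar field.* We solve the linear problem

$$L\hat h=\mathcal A\hat h+\frac{\epsilon^2\chi y}r\Big(\frac\xi2-\frac13\Big)L\mu,\qquad\hat h|_{v=2b}=0, \tag{28}$$

where

$$\mathcal A\psi=-\frac{e^\beta(z-r^2V)}{2r}\,\xi[\psi]+\frac{re^\beta}{3}\,\frac{V'(\phi)}{\phi}\,\phi[\psi].$$

The operator $\mathcal A$ is not small. However, it acts at fixed $v$, and $\|\mathcal A\psi\|_v\lesssim\|\psi\|_v$ by eq. (17).

Let $\psi_0$ solve eq. (28) without $\mathcal A$, and let $L\psi_{n+1}=\mathcal A\psi_n$ with zero final data. Eq. (19) gives $\|\psi_0\|\lesssim\epsilon^2$. Eq. (20) then gives $\|\psi_n\|_v\lesssim\epsilon^2k^n/n!$, with $k$ independent of $\epsilon$.

The $v$ derivatives are controlled by $\partial_v\psi_{n+1}=\mathcal A\psi_n-\frac12B\partial_r\psi_{n+1}$ and by $|\partial_v(\mathcal A\psi)|\lesssim\|\psi\|_v+\sup|\psi_v|$. Thus $\hat h=\sum_n\psi_n$ converges in $\mathcal X$, and $\|\hat h\|\lesssim\epsilon^2$. The solution is unique by Gronwall's inequality, since $|\mathcal A\psi|\lesssim\sup_r|\psi|$.

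These bounds show that the map takes $\mathcal K$ into itself for small $\epsilon$. It is also continuous in $C^1$. If the inputs converge, then $\Phi_1$ and $\Phi_2$ converge boundedly, and uniformly away from $O$. So $a$ and $y$ converge uniformly, and by compactness in $C^1$. Every limit point of the outputs then satisfies the defining equations for the limiting input, and these have a unique solution.

By Schauder's theorem, a continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point. We take such a point and drop the hats. It satisfies eq. (27), together with

$$\|h\|+\|\phi\|+\|\xi\|+\|\beta\|\lesssim\epsilon^2. \tag{29}$$

### C. The remaining field equations

In $\mathcal D\setminus\mathcal W$, the function $\chi$ differs from $1$ only where $r<-cv$. There $\mu$, $I$, $C$ and $\eta$ all vanish. Consequently $h=(r\phi)_r$ throughout $\mathcal D\setminus\mathcal W$, and eqs. (9), (12) and the $r$ component of (10) hold there. Eq. (13) holds wherever there is dust. By section II, the scalar and dust equations are satisfied, and so $\tilde\nabla^\mu\mathcal T_{\mu\nu}=0$.

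The $rr$ and $Lr$ Einstein equations also hold. Therefore

$$\tilde G-\mathcal T=\sigma\,dv^2+p\,r^2d\Omega^2$$

for some functions $\sigma$ and $p$, locally bounded in $r>0$. The contracted Bianchi identity holds distributionally for a metric with Lipschitz first derivatives, as one sees by smoothing the metric. It gives

$$\frac{e^{-\beta}}{r^2}\,(r^2\sigma)_r\,dv-\frac{2p}r\,dr=0.$$

Hence $p=0$, and $r^2\sigma$ depends on $v$ alone. By eq. (6), $r^2\sigma=2e^\beta\big(m_v-\Theta(\partial_v)\big)$.

For $v<0$ this tends to zero at the centre. For $v>0$ it vanishes at $r=v$, because $dm-\Theta$ annihilates both $\partial_r$ and the tangent to $\gamma_v$. Thus $\sigma=0$, and $g=e^{-\phi}\tilde g$ solves all of eq. (2).

### D. Matching and regularity

By eq. (24), $La>0$ and $a_r=wLa>0$. The density in eq. (7) is thus positive exactly where $0<a<b$. With $\Sigma=\{a=b\}$, this proves property 1.

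Let $\mathcal E=\{a\geq b\}$. Outgoing rays that start in $\mathcal E$ stay in it, and so do lines of increasing $r$ at fixed $v$. In $\mathcal E$ we have $L\mu=0$ and $\eta=1$. Eqs. (21) and (28) then give

$$|Lh(v,r)|\lesssim\sup_{r'\geq r}|h(v,r')|.$$

If $n(v)$ is the supremum of $|h|$ over $\mathcal E$ at fixed $v$, it follows that $n(v)\lesssim\int_v^{2b}n(v')\,dv'$. So $n=0$, and **$\phi$ and $R$ vanish identically outside the cloud**.

Eq. (9) now gives $\beta=0$ in $\mathcal E\setminus\mathcal W$, and eq. (10) gives $m=m(2b,2b)=M$ there. This is the Schwarzschild metric in ingoing Eddington–Finkelstein coordinates, and we continue it as such to $v>2b$. Both $g$ and $R$ are $C^1$ across $\Sigma$, so eq. (3) holds. This proves property 2.

We have $F=e^\phi>0$. If $R$ vanished on an open subset of the dust, the trace equation in (2) would give $\rho=0$ there. This proves property 3.

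For the curvature, use the frame formed by $L$, $\partial_r$ and two unit angular vectors. In spherical symmetry, the Riemann tensor of $\tilde g$ is determined linearly by $\tilde G=\mathcal T$ and $m/r^3$. In $\mathcal D\setminus\mathcal W$, either $r\gtrsim d$ or $\mu=I=C=0$, and in both cases $|\bar A_1|\lesssim\epsilon^2r^2$. Eqs. (8), (25), (26) and (29) therefore give

$$\frac m{r^3}=\frac{m_0(v)}{r^3}+O(\epsilon d^{-1/2}),\qquad\mathcal T_{LL}=\frac{2m_0'(v)}{r^2}+O(\epsilon d^{-1/2}).$$

The other components of $\mathcal T$ are $O(\epsilon^2d^{-1/2})$.

Passing to $g$ brings in the Hessian of $\phi$. Its $(v,r)$ part is $O(\epsilon^2d^{-1/2})$ by eq. (29). Its trace obeys the same bound by the scalar equation, and hence so does its angular part. In frame components, we conclude that

$$\mathrm{Riem}[g]=\mathrm{Riem}[\text{Vaidya},m_0]+O(\epsilon d^{-1/2}). \tag{30}$$

In particular, the curvature in $\mathcal D\setminus\mathcal W$ is bounded away from $O$, up to and including the centre. One of its components is twice the Misner–Sharp mass divided by $Q^3$, so the centre is regular.

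The slice $\mathcal S$ is space-like because $B<2$, and outside the cloud it is the usual Kerr–Schild slice of Schwarzschild. On it,

$$1-|\nabla Q|^2=z+O(\epsilon^2)\le 2M/\ell+O(\epsilon)<1.$$

This proves property 4 and completes the proof of Result 2. By taking $\ell$ large and then $\epsilon$ small, the initial compactness can be made as small as desired.

## V. Nature of the end state

The outcome of the collapse is selected by the profile $m_0$.

**Result 3.** *For sufficiently small $\epsilon$, the solutions of Result 2 behave as follows.*

*(a) If $b<M$, a black hole forms. It contains a neighbourhood of $\mathcal W$, and the curvature is bounded outside the event horizon.*

*(b) Suppose that $\sup_{v>0}m_0(v)/v<\frac1{16}$, and that $m_0'(v)\geq k_0v^{3/2}$ for small $v>0$, with $k_0>0$. Then the density and the Kretschmann scalar diverge at $O$, and a future-directed null geodesic runs from $O$ to null infinity.*

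For (a), note that every future-directed causal curve has $dv\geq0$ and $dr\le\frac12B\,dv\le dv$. So $r-v$ cannot increase along it. The set $\{r-v<2(M-b)\}$ is a neighbourhood of $\mathcal W$ in $\mathcal D$. A causal curve from this set can reach $v=2b$ only with $r<2M$, which is inside the Schwarzschild horizon.

The set therefore lies in the black hole, and eq. (30) bounds the curvature in the rest of $\mathcal D$. The surface $\Sigma$ crosses $r=2M$ and remains exactly matched down to $r=cb+O(\epsilon^2)$. The spheres outside it with $r<2M$ are trapped, and for $v>2b$ the interior ends at the Schwarzschild singularity.

For (b), we use the barrier familiar from Vaidya collapse [18]. Consider the outgoing radial null geodesic $dr/dv=B/2$ that starts at $O$. Its initial slope is $\frac12+O(\epsilon^2)$, and it stays in $r<v$. On the line $r=v/4$, which lies outside $\mathcal W$,

$$\frac B2=\frac12-\frac{4m_0(v)}v+O(\epsilon)>\frac14 .$$

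The geodesic therefore stays in the sector $v/4<r<v$. It reaches $v=2b$ with $r>b/2>8M$, and then escapes to infinity through the Schwarzschild region.

In this sector $a=v\,(1+O(\epsilon^2))$. As $v\to0$, eqs. (7) and (30) give

$$\rho=\frac{2\epsilon^2m_0'(a)}{r^2}\big(1+O(\epsilon)\big)\gtrsim\frac{\epsilon^2}{\sqrt v},\qquad R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=\frac{48m_0(v)^2}{r^6}+O\Big(\frac\epsilon v\Big)\gtrsim\frac1v .$$

Thus $O$ is a globally naked, shell-focusing singularity, which proves Result 3. The omitted wedge lies beyond the outgoing light cone of $O$, so the solution covers the whole evolution from $\mathcal S$ up to that cone.

A single family displays both outcomes:

$$m_0'(v)=\frac{128M}{3\pi b^4}\,\big[v(b-v)\big]^{3/2},\qquad0\le v\le b.$$

It satisfies eq. (16), and $m_0(v)/v\le16M/(3\pi b)$. It gives a black hole for $b<M$ and a globally naked singularity for $b\geq32M$.

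## VI. Discussions

We have shown that the junction conditions of $f(R)$ gravity are compatible with the collapse of ordinary dust inside an exact Schwarzschild exterior. Compared with the solutions of [10], the bodies have finite radius and mass, start from regular data, and obey an equation of state. The energy conditions hold identically, the function $f$ is restricted only by eq. (1), and the naked singularity is visible from infinity. The known no-go theorems for homogeneous dust [4–7] therefore do not extend to all dust. For $R+\alpha R^2$ gravity with $\alpha>0$, Result 1 gives a restriction that does hold for every profile.

The solutions have limitations. They come from a fixed point argument and are not in closed form. The clouds are hollow, their Lorentz factor is of order $1/\epsilon$, and we have not estimated how small $\epsilon$ must be. We make no statement about the wedge $\mathcal W$, which lies inside the black hole in case (a) and beyond the light cone of the singularity in case (b).

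The naked singularity is weak, since the curvature grows only like $v^{-1/2}$ and is integrable along the escaping ray. The initial scalar field is also tuned to the dust, in line with the fine tuning emphasised in [5,8]. We therefore claim neither stability nor a generic violation of cosmic censorship. It remains open whether exact matching is possible for collapsing fluids with a prescribed non-zero pressure law, and how closely the time limit of Result 1 can be approached.
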